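\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\renewcommand{\P}{\mathbb P^1_{\mathrm{an}}}
\newcommand{\bH}{\mathbb H}
\newcommand{\F}{\mathcal F_\phi}
\newcommand{\J}{\mathcal J_\phi}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\diam}{diam}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\begin{document}

\title{Fatou Components of Skew Products with Arbitrary Scale Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the periodic Fatou components of every skew product on the Berkovich projective line, with no condition on the scale factor $q$, the ramification, the characteristic, or the field of definition. Earlier classifications required $q=1$. For $q<1$ there are three new kinds of component: basins of non-classical points, basins of Julia points, and indifferent components on which the map is not injective. Even for $q=1$, the boundary of an indifferent component can be an adding machine. We also answer a question of Birkett about wandering domains when $q<1$. In general they need not become disks under iteration, but they do for maps defined over a discretely valued field of residue characteristic zero.
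\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field, complete for a non-trivial non-Archimedean absolute value. A \emph{skew product} is a map $\phi=\sigma\circ f$ of the Berkovich projective line $\P$ over $K$, where $f\in K(y)$ has degree $d\ge1$ and $\sigma$ is an automorphism of $K$ with $|\sigma(a)|=|a|^q$. We call $d$ the \emph{relative degree} and $q>0$ the \emph{scale factor}. These maps were introduced by Birkett \cite{Bir23}, who writes $f=\phi_2$ and $\sigma=(\phi_1^*)^{-1}$, and independently by Nie and Zhao \cite{NZ}. Both papers classify periodic Fatou components when $q=1$. Here we give the classification for all skew products, and then study their wandering domains.

\subsection{Motivation}

A rational map $(x,y)\mapsto(\phi_1(x),\phi_2(x,y))$ of a complex ruled surface induces a skew product over the completed Puiseux series at each fixed point of $\phi_1$. The scale factor is the reciprocal of the local degree of $\phi_1$. Thus $q<1$ at every superattracting fibre, for instance at infinity when $\phi_1$ is a non-linear polynomial. Birkett \cite{Bir24} used the classification for $q=1$ to construct algebraically stable models when there are no superattracting fibres, and showed that otherwise such models need not exist.

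For rational maps, Rivera-Letelier \cite{RLa,RLb,RLc} proved that a periodic Fatou component is attracting or indifferent; see also Kiwi's appendix to \cite{DF} and the book \cite{Ben19}. Birkett \cite[\S6]{Bir23} extended this to skew products with $q=1$ defined over a discretely valued subfield, and described the basins of classical attracting points for all $q$. Nie and Zhao \cite[Theorem 1.3]{NZ} treat tame maps with $q=1$ in characteristic zero. When $q<1$, a skew product can contract some intervals and expand others, and we know of no earlier classification. Dujardin, Favre and Ruggiero \cite{DFR} study a class of polynomials with $dq<1$, for which the whole hyperbolic space is contracted.

\subsection{Classification of Fatou Components}

The \emph{Fatou set} $\F$ consists of the points having a neighbourhood whose forward images together omit infinitely many points. Its complement is the \emph{Julia set} $\J$. We write $\bH=\P\sm\mathbb P^1(K)$.

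Let $U$ be a Fatou component of period $n$. Put $g=\phi^n$ and $Q=q^n$, and let $m$ be the degree of $g:U\to U$. The \emph{multiplier} of a fixed point $\xi\in\bH$ of $g$ is $Q\deg_\xi(g)$, and that of a fixed direction $\bv$ at $\xi$ is $Q\deg_{\xi,\bv}(g)$.

\begin{mainthm}[Classification of Fatou Components]\label{A}
Let $\phi$ be any skew product and $U$ a periodic Fatou component. Exactly one of the following holds.
\begin{enumerate}
\item $U$ is \emph{attracting}: it contains a fixed point $\xi$ of $g$ which is either an attracting classical point or a point of $\bH$ with multiplier less than $1$. Every $g$-orbit in $U\cap\bH$ converges to $\xi$.
\item $U$ is \emph{peripheral}: $\partial U$ contains a Type II fixed point $\xi$ of $g$ at which the direction containing $U$ has multiplier less than $1$. Every $g$-orbit in $U\cap\bH$ converges to $\xi$.
\item $U$ is \emph{indifferent}: it contains a fixed point $\xi\in\bH$ of $g$ with multiplier $1$, and $mQ=1$.
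\end{enumerate}
\end{mainthm}

So for $q>1$ every periodic component is the immediate basin of a classical point. For $q=1$ it is either such a basin or is mapped bijectively to itself by $g$. All the other possibilities occur for $q=1/2$; see Example~\ref{ex:half}. The next two theorems describe the boundaries.

\begin{mainthm}\label{B}
\begin{enumerate}[label=(\alph*)]
\item Let $U$ be attracting. If $\xi\in\bH$ and $\deg_\xi(g)=d^n$, then $U\supseteq\bH$. In all other cases $\partial U$ is a single point or a Cantor set.
\item Let $U$ be peripheral. Either $U$ is a whole direction at $\xi$, or $\partial U$ is infinite and its isolated points are exactly those that eventually map to $\xi$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{C}
Let $U$ be indifferent.
\begin{enumerate}[label=(\alph*)]
\item For each $\eta\in\partial U$, every point of $[\xi,\eta)$ is periodic.
\item $\partial U$ is the union of at most $d^n-m$ minimal sets of $g$. Each is a cycle of Type II points or an adding machine.
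\item Suppose that $m>1$ is not a power of the residue characteristic. Then $U$ is a disk, an annulus, or $\P$, and every $g$-orbit in $U\cap\bH$ converges to a cycle of length at most two.
\end{enumerate}
\end{mainthm}

An \emph{adding machine} is an infinite inverse limit of finite cycles. Example~\ref{ex:adding} shows that one can occur with $q=1$ and $d=2$ in residue characteristic zero. Thus Birkett's theorem that indifferent components are affinoids fails without his discreteness hypothesis. Likewise, the assertion in \cite[Theorem 1.3]{NZ} that the boundary consists of cycles needs a further hypothesis.

\subsection{Wandering Domains}

Extending a theorem of Benedetto, Birkett \cite[\S6.5]{Bir23} showed that for $q\ge1$ every wandering Fatou component eventually becomes a disk. He asked whether this remains true for $q<1$. The answer is yes for the maps that come from complex surfaces, and no in general. We say that $\phi$ is \emph{defined over} a subfield $L$ if $f\in L(y)$ and $\sigma^{-1}(L)\subseteq L$.

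\begin{mainthm}\label{D}
Suppose that $q<1$, that $K$ has residue characteristic zero, and that $\phi$ is defined over a discretely valued subfield. If $U$ is a wandering Fatou component, then $\phi^n(U)$ is a disk for all large $n$.
\end{mainthm}

\begin{mainthm}\label{E}
Over the field of Hahn series $\overline{\mathbb F}_3((x^{\mathbb Q}))$ there is a skew product with $q=1/2$ which has a wandering Fatou component none of whose iterates is a disk.
\end{mainthm}

We do not know whether residue characteristic zero alone, or a discretely valued field of definition alone, suffices in Theorem~\ref{D}.

\subsection{Organisation}

Section~\ref{sec:back} recalls the mapping properties of skew products. Section~\ref{sec:per} contains a fixed point lemma and a Schwarz lemma, which Section~\ref{sec:fj} applies to the Fatou set. Theorems~\ref{A}, \ref{B} and \ref{C} are proved in Section~\ref{sec:comp}, and Theorems~\ref{D} and \ref{E} in Section~\ref{sec:wand}.

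\section{Background}\label{sec:back}

\subsection{The Berkovich Projective Line}

We follow \cite{Ben19}. The space $\P$ is a compact tree, and $\bH$ carries the hyperbolic metric $d_\bH$. The \emph{directions} at $\zeta$ are the components of $\P\sm\{\zeta\}$. An \emph{open disk} is a direction at a point of Type II or III.

For $\zeta\ne\eta$, let $A(\zeta,\eta)$ be the component of $\P\sm\{\zeta,\eta\}$ containing the interval $(\zeta,\eta)$. We call it an \emph{annulus} with \emph{spine} $(\zeta,\eta)$, even if an end is classical. A \emph{thin annulus} in a direction $\bv$ at $\zeta$ is $A(\zeta,\eta)$ with $\eta\in\bv$ sufficiently close to $\zeta$ along an interval. Every neighbourhood of $\zeta$ contains all but finitely many directions at $\zeta$, and a thin annulus in each of the others.

When a base point is understood, $Y(\eta)$ denotes the complement of the direction at $\eta$ that contains the base point. If $V$ is a connected open set containing the base point, then the components of $\P\sm V$ are the sets $Y(\eta)$ with $\eta\in\partial V$.

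\subsection{Skew Products}

The automorphism $\sigma$ acts as a homeomorphism that multiplies $d_\bH$ by $q$, and the local degrees of $\phi$ are those of $f$. The following facts therefore carry over from rational maps; see \cite[Chapter 7]{Ben19}, \cite{Fab}, \cite[\S3]{Bir23} and \cite[\S2]{NZ}. Preimages are counted with local degree.

\begin{enumerate}[label=(S\arabic*)]
\item $\phi$ is continuous and open, preserves types, and is $d$-to-$1$. Degrees and scale factors multiply under composition. If $V$ is connected and open, each component $V'$ of $\phi^{-1}(V)$ maps onto $V$ with constant degree, and $\phi(\partial V')=\partial V$. If $V$ is an affinoid, so is $V'$.
\item The map $\phi_\#$ on directions at $\zeta$ satisfies $\sum_{\phi_\#(\bv)=\bw}\deg_{\zeta,\bv}(\phi)=\deg_\zeta(\phi)$ for each direction $\bw$ at $\phi(\zeta)$. At a Type II point it is a rational function of degree $\deg_\zeta(\phi)$ over the residue field, followed by a bijection.
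\item A thin annulus in $\bv$ maps onto a thin annulus in $\phi_\#(\bv)$ with degree $\deg_{\zeta,\bv}(\phi)$. This is also the local degree along the spine, which is mapped linearly with slope $q\deg_{\zeta,\bv}(\phi)$. Hence $\phi$ is piecewise linear on intervals, with slope $q$ times the local degree.
\item For each $\bv$ there is an integer $s(\bv)\ge0$ such that points of $\phi_\#(\bv)$ have $s(\bv)+\deg_{\zeta,\bv}(\phi)$ preimages in $\bv$, and all other points have $s(\bv)$. Moreover $\sum_\bv s(\bv)=d-\deg_\zeta(\phi)$.
\item If $\omega\in\phi_\#(\bv)$, there is $\omega'\in\bv$ such that $\phi$ maps $[\zeta,\omega']$ homeomorphically onto $[\phi(\zeta),\omega]$.
\end{enumerate}

We call $\bv$ \emph{good} if $s(\bv)=0$, so that $\phi(\bv)=\phi_\#(\bv)$. Otherwise $\bv$ is \emph{bad} and $\phi(\bv)=\P$. We call $\bv$ \emph{totally ramified} if $\deg_{\zeta,\bv}(\phi)=\deg_\zeta(\phi)$, that is, if no other direction at $\zeta$ has the same image under $\phi_\#$. All directions at points of Type III or IV are totally ramified.

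At a classical fixed point $a$ of local degree $e$, in a coordinate with $a\neq\infty$, we have $\phi(D(a,r))=D(a,cr^{qe})$ for small $r$ and a constant $c$. The point is \emph{attracting} if $cr^{qe}<r$ for all small $r$. The images of a small disk then shrink to $a$.

\section{Periodic Points}\label{sec:per}

The first lemma is a form of Rivera-Letelier's fixed point lemma; compare \cite[Lemma 9.17]{Ben19}.

\begin{lem}\label{lem:fix}
Let $G$ be a continuous self-map of $\P$ or of a compact finite tree. Let $Z$ be a non-empty connected set with $G(Z)\subseteq Z$ that contains no fixed point. Then there are $\zeta_0\in Z$ and a fixed point $\xi\in\overline Z\sm Z$ such that, at every $\zeta\in[\zeta_0,\xi)$, the points $G(\zeta)$ and $\xi$ lie in the same direction.
\end{lem}

\begin{proof}
Fix $\zeta_0\in Z$. Call $\eta\in\overline Z$ \emph{downstream} if $G(\zeta)$ and $\eta$ lie in the same direction at every $\zeta\in[\zeta_0,\eta)$. The intervals from $\zeta_0$ to two downstream points cannot branch, so the downstream points form a closed interval $[\zeta_0,\xi]$. By continuity, $G(\xi)$ is not in the direction of $\zeta_0$ at $\xi$. If $G(\xi)\ne\xi$, then $\xi\in[\zeta_0,G(\xi))\subseteq Z$, and by continuity the points of $(\xi,G(\xi))$ near $\xi$ are downstream. This is impossible, so $G(\xi)=\xi$.
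\end{proof}

The second lemma takes the place of the fact that rational maps have no slopes less than $1$.

\begin{lem}[Schwarz Lemma]\label{lem:schwarz}
Let $A=A(\zeta,\eta)$ lie in the direction $\bv$ at $\zeta$, and suppose that $\phi(A)$ omits a point $\omega\in\phi_\#(\bv)$. Then $\phi$ maps $(\zeta,\eta)$ injectively into $(\phi(\zeta),\omega)$, and its slope is non-decreasing from $\zeta$ to $\eta$.
\end{lem}

\begin{proof}
This holds on an initial segment by (S3). Suppose that it holds on $(\zeta,\theta)$ for some $\theta\in(\zeta,\eta)$. Then $\phi(\theta)\in(\phi(\zeta),\omega)$. Let $\bw$ be the direction at $\phi(\theta)$ containing $\omega$. A direction at $\theta$ that maps to $\bw$ contains a preimage of $\omega$, so it is not contained in $A$. It is not the direction of $\zeta$, which maps to the direction of $\phi(\zeta)$. So the direction of $\eta$ is the only preimage of $\bw$. It is therefore totally ramified, and the conclusion extends beyond $\theta$.
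\end{proof}

\section{Fatou and Julia}\label{sec:fj}

A \emph{barrier} is an infinite closed set $E$ with $\phi^{-1}(E)\subseteq E$. Since $\phi$ is open, $\J$ is the intersection of all barriers. The preimage of a barrier is a barrier, so $\J$ is totally invariant, and (S1) applies to Fatou components. Barriers will always refer to $\phi$, even while we study an iterate.

Call a set \emph{essential} if it meets every barrier. A set is essential if one of its forward images is. A point is Julia if and only if all its neighbourhoods are essential. On the other hand, if an iterate of $\phi$ maps a thin annulus, or a small neighbourhood of a periodic point of Type I, III or IV, into itself, then that set is Fatou. Indeed, its orbit lies in finitely many small sets, which omit some interval.

The next lemma is part of Birkett's description of periodic points \cite[\S5]{Bir23}. We give a short proof.

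\begin{lem}\label{lem:fatoufix}
Let $\xi\in\F\cap\bH$ be fixed by an iterate $g$ of scale factor $Q$. Then $Q\deg_\xi(g)\le1$. Moreover, $g_\#$ permutes a non-empty finite set of totally ramified directions at $\xi$ which includes every essential direction.
\end{lem}

\begin{proof}
Choose a barrier $E\not\ni\xi$. The set $S$ of directions meeting $E$ is finite and non-empty, and $g_\#^{-1}(S)\subseteq S$ by (S4). As $g_\#$ is onto, it permutes $S$, and each member of $S$ is totally ramified.

For $\bv\in S$, define $\eta_\bv\ne\xi$ by $[\xi,\eta_\bv]=\bigcap_{\omega\in E\cap\bv}[\xi,\omega]$, and let $\rho(\bv)\in(0,\infty]$ be the length of this interval. The annulus $A(\xi,\eta_\bv)$ misses $E$, hence so does its image. Applying Lemma~\ref{lem:schwarz} to every $\omega\in E\cap g_\#(\bv)$ gives
\[\rho(g_\#(\bv))\ge Q\deg_\xi(g)\,\rho(\bv).\]
Some $E\cap\bv$ is infinite, and then $\rho(\bv)<\infty$. Going round the cycle of this $\bv$ proves the inequality.
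\end{proof}

\begin{lem}\label{lem:disk}
Let $D$ be an open disk with boundary point $\zeta$ such that $\phi^r(D)=D$ for some $r\geq1$. Then $D\subseteq\F$, unless $\zeta$ is of Type III and $\phi^{-1}(\zeta)=\{\zeta\}$.
\end{lem}

\begin{proof}
Suppose that $D$ meets $\J$. The finitely many disks $D_i=\phi^i(D)$ then cover the complement of a finite backward invariant set. Replace $D$ by a $D_i$ which is maximal under inclusion.

We claim that $\chi^{-1}(\zeta)=\{\zeta\}$ for some iterate $\chi$ of $\phi$. This is clear if $\zeta$ lies in the finite set. Otherwise $\zeta\in D_i$ for some $i$, and $D\cup D_i=\P$ by maximality. The set $\P\sm D_i\subset D$ is backward invariant under $\phi^r$. So $\phi^r:D\to D$ has degree $d^r$, which proves the claim. The point $\zeta'=\phi(\zeta)$ has the same property.

If $\zeta'=\zeta$, then $\phi^{-1}(\zeta)=\{\zeta\}$, and the $D_i$ are all the directions at $\zeta$. So $\zeta$ is of Type III.

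Suppose that $\zeta'\ne\zeta$. All directions at $\zeta$ and $\zeta'$ are good for $\chi$. The two that face each other are therefore fixed and totally ramified, and $\chi$ maps $A(\zeta,\zeta')$ into itself. By Lemma~\ref{lem:schwarz}, applied from both ends, $\chi$ has constant slope on $[\zeta,\zeta']$. So every point of this interval is fixed, with full local degree. The backward $\phi$-orbit of any non-degenerate closed subinterval is then a barrier, and each point of $\P$ is omitted by one of these. This gives $\J=\emptyset$, a contradiction.
\end{proof}

\section{Fatou Components of Skew Products}\label{sec:comp}

Let $U$, $g$, $Q$ and $m$ be as in the introduction.

\subsection{Attracting and Peripheral Components}

We pull back a trapping region, as Rivera-Letelier does for a classical attracting point; compare \cite[Theorem 9.5]{Ben19}. The new difficulty is that the region need not shrink to a point, and that the basin can have isolated boundary points.

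\begin{prop}\label{prop:basin}
Let $\xi$ be a fixed point of $g$ of one of the following kinds:
\begin{enumerate}[label=(\roman*)]
\item an attracting classical point in $U$;
\item a point of $U\cap\bH$ with multiplier less than $1$ and $\deg_\xi(g)<d^n$;
\item a point of $\partial U\cap\bH$ at which the direction containing $U$ is bad and has multiplier less than $1$.
\end{enumerate}
Then every orbit in $U\cap\bH$ converges to $\xi$. In cases (i) and (ii), $\partial U$ is a point or a Cantor set. In case (iii) it is infinite, and its isolated points are those that eventually map to $\xi$.
\end{prop}

\begin{proof}
\emph{Step 1: a trapping region.} We construct a connected open affinoid $V_0\subseteq U$ such that $g(V_0)\subseteq V_0$, all orbits in $V_0\cap\bH$ converge to $\xi$, and every component $X_i$ of $\P\sm V_0$ is essential.

In case (i), let $V_0$ be a small disk about $\xi$. Every point other than $\xi$ has an iterated preimage outside $V_0$, so the complement $X_1$ is essential.

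In case (ii), let $\bv_1,\dots,\bv_s$ be the directions at $\xi$ that are bad for some iterate. There is at least one by (S4). By Lemma~\ref{lem:fatoufix} they are finite in number and periodic. Passing to an iterate of $g$, we may assume that each is fixed and bad. Let $V_0$ consist of $\xi$, a thin annulus in each $\bv_i$, and all other directions. These other directions are good and map to one another. If one of them met $\J$, it would be a periodic disk by Lemma~\ref{lem:fatoufix}, contrary to Lemma~\ref{lem:disk}. So $V_0\subseteq U$. Put $X_i=\bv_i\sm V_0$.

In case (iii), let $\bv_1$ be the direction containing $U$, and let $V_0$ be a thin annulus in it. Put $X_1=\bv_1\sm V_0$ and $X_0=\P\sm\bv_1$. The set $X_0$ is essential, since it contains $\xi\in\J$.

In cases (ii) and (iii), all slopes of $g$ on $V_0$ are at most the given multiplier, which proves the convergence. Also, (S3) and (S4) give $g(X_i)=\P$ for $i\ge1$, so these sets are essential.

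\emph{Step 2: cylinders.} Let $V_{k+1}$ be the component of $g^{-1}(V_k)$ containing $V_k$, and let $B=\bigcup V_k\subseteq U$. Then $B$ is a component of $g^{-1}(B)$, so $g(B)=B$ and $g(\partial B)=\partial B$. Compactness gives $B\ne\P$. It follows that each $X_i$ meets $\partial B$.

Call a component $X$ of $\P\sm V_k$ a \emph{cylinder}. Under $g^k$ its boundary point maps to that of some $X_i$, and the direction of $V_k$ maps to the direction of $V_0$. By (S4) and (S5),
\begin{equation}\label{eq:cyl}
g^k(X)\supseteq X_i\qquad\text{and}\qquad g^k(X\cap\partial B)\supseteq X_i\cap\partial B.
\end{equation}
Take a base point in $V_0$. For $\eta\in\partial B$, the cylinders containing $\eta$ decrease to $Y(\eta)$. Hence the cylinders give a countable basis of clopen sets for $\partial B$. By \eqref{eq:cyl} and compactness, every $Y(\eta)$ is essential.

If $\eta$ is classical, then $Y(\eta)=\{\eta\}$, so $\eta\in\J$. If $\eta$ is not isolated in $\partial B$, then every neighbourhood of $\eta$ contains some $Y(\eta')$, so again $\eta\in\J$. If $\eta$ is isolated, then \eqref{eq:cyl} shows that $X_i\cap\partial B=\{g^k(\eta)\}$ for some $i$ and $k$.

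\emph{Step 3: isolated points.} Suppose that $X_i\cap\partial B=\{\eta\}$.

If $X_i$ is the only component of $\P\sm V_0$, then $\eta$ is fixed and $B$ is a direction at $\eta$. If $\eta\in\bH$, this direction has multiplier greater than $1$, since nearby points converge to $\xi$. So $\eta\in\J$ by Lemma~\ref{lem:fatoufix}.

If there are other components, we claim that $i=0$. Otherwise $B\cap\bv_i=A(\xi,\eta)$, and $\partial B$ has a point $\omega\notin\bv_i$. The image of $A(\xi,\eta)$ omits both $\eta$ and $\omega$. By Lemma~\ref{lem:schwarz}, $g$ maps $(\xi,\eta)$ injectively into itself. Since $g(\eta)\in\partial B$, we get $g(\eta)=\eta$. If $\eta$ is classical, then $g(\bv_i)$ omits $\omega$, although $\bv_i$ is bad. If $\eta\in\bH$, apply Lemma~\ref{lem:schwarz} from the end $\eta$. The slope is non-decreasing towards $\xi$, so it is everywhere less than $1$. This is impossible for a homeomorphism of an interval of finite length onto itself.

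We conclude that $\partial B\subseteq\J$, so $B=U$. In cases (i) and (ii), $\partial U$ is a point or is perfect, and in the latter case it is a Cantor set. In case (iii), every isolated point eventually maps to $\xi$. The converse holds because $\xi$ is isolated and $g$ is finite-to-one. Finally, if $\partial U$ were finite, then $g$ would permute it, and so $\partial U=\{\xi\}$. But $X_1$ meets $\partial U$.
\end{proof}

\subsection{Indifferent Components}

Now let $\xi\in U\cap\bH$ be a fixed point of $g$ with local degree $e=1/Q$. We use $\xi$ as base point. Define the \emph{core} by
\[C=\{\zeta\in U\cap\bH:\text{some iterate of $g$ fixes $[\xi,\zeta]$ pointwise}\}.\]

If $g^r$ fixes such an interval, then the directions along it have degree $e^r$ for $g^r$. This is the largest degree allowed by Lemma~\ref{lem:fatoufix}. So these directions are totally ramified for $g^r$, and hence for $g$. Therefore $g$ has local degree $e$ everywhere on $C$, and maps $C$ isometrically onto itself.

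Conversely, a cycle of totally ramified directions at points of $C$ has multiplier $1$, so $C$ extends into each of them. By Lemma~\ref{lem:fatoufix}, $C$ contains a non-degenerate interval, and extends into every essential direction at each of its points.

\begin{lem}\label{lem:core}
Let $\omega\ne\xi$ satisfy $\omega\in\J$ or $g(\omega)=\xi$. Let $\eta$ be the far end of the interval $C\cap[\xi,\omega]$. Then $\eta\in\partial U$.
\end{lem}

\begin{proof}
Note that $\omega\notin C$. Suppose that $\eta\in C$, and let $\bv$ be the direction at $\eta$ containing $\omega$. If $g(\omega)=\xi$, then $\bv$ is bad. Indeed $\xi\notin g_\#(\bv)$, because either $\eta=\xi$ or the direction of $\xi$ at $\eta$ is totally ramified. So in both cases $\bv$ is essential, and $C$ extends into it. This contradiction shows that $\eta\notin C$.

If one iterate fixes all of $[\xi,\eta)$, then either $\eta\notin U$ or $\eta$ is classical. In the latter case $\eta=\omega\in\J$. Either way we are done.

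Suppose that no iterate does so. We first show that $Y(\eta)$ is essential. This is clear if $\omega\in\J$. In any case $g(Y(\eta))\supseteq Y(g(\eta))$. If $g(\omega)=\xi$, then by (S4) the image also contains the direction of $\xi$ at $g(\eta)$, so it is $\P$.

Take $\zeta\in[\xi,\eta)$, and let $g^r$ fix $[\xi,\zeta]$. The preimage of $[\xi,\eta)$ under $g^r|_C$ is a different interval $[\xi,\eta')$ of the same length. It branches off at a point of $[\zeta,\eta)$. The set $Y(\eta')$ is essential, since its image under $g^r$ contains $Y(\eta)$. Letting $\zeta\to\eta$, we find such a set in every neighbourhood of $\eta$. So $\eta\in\J$.
\end{proof}

\begin{prop}\label{prop:indiff}
We have $mQ=1$, and the conclusions of Theorem~\ref{C} hold.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:core}, $\xi$ has no other preimage in $U$. So $m=e$. The same lemma gives $[\xi,\eta)\subseteq C$ for every $\eta\in\partial U$, which proves (a).

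For (b), let $R\le\infty$ be the length of $[\xi,\eta)$. For $t<R$, let $Z_t$ be the cycle of the point of $[\xi,\eta)$ at distance $t$ from $\xi$. The orbit closure $\Omega\subseteq\partial U$ of $\eta$ is the set of far ends of the intervals from $\xi$ that pass through every $Z_t$ and have length $R$. It is the inverse limit of the cycles $Z_t$, so it is a cycle or an adding machine.

We claim that $Y(\eta')$ meets $g^{-1}(\xi)$ for some $\eta'\in\Omega$. If not, then for $t$ close to $R$ the directions at points of $Z_t$ that meet $\Omega$ contain no preimage of $\xi$. They are therefore good, and form a cycle of disks. Choose $t$ so that $Z_t$ consists of Type II points. Lemma~\ref{lem:disk} then gives $\Omega\subseteq\F$, which is absurd.

The sets $Y(\eta')$ are disjoint, and $\xi$ has $d^n-m$ preimages outside $U$. This bounds the number of minimal sets. The point $\eta'$ in the claim is not itself a preimage of $\xi$, so it is of Type II or III. If it were periodic of Type III, it would have multiplier $1$ and would be Fatou. So the cycles in $\partial U$ are of Type II.

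For (c), the rational functions in (S2) at points of $C$ are not purely inseparable. By the Riemann--Hurwitz formula, each point of $C$ has at most two totally ramified directions. So $C$ is an interval, $g^2$ fixes it pointwise, and $\partial U$ has at most two points.

Let $\zeta\in(U\cap\bH)\sm C$, and let $\theta$ be the nearest point of $\overline C$. Then $\theta\in C$. The core does not extend into the direction $\bu$ at $\theta$ that contains $\zeta$. So $\bu$ is not essential, and all $\bu_k=g_\#^k(\bu)$ are good. If all but finitely many $\bu_k$ were totally ramified, they would end in a cycle of totally ramified directions. Such a cycle has no other preimages, so it would contain $\bu$, and $C$ would extend into $\bu$. Hence $\bu_k$ has degree less than $m$ for infinitely many $k$. At these steps $d_\bH(g^k(\zeta),g^k(\theta))$ is multiplied by at most $1-1/m$, and at the others it does not increase. So it tends to $0$.
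\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorems~\ref{A}, \ref{B} and \ref{C}]
Suppose first that $U\cap\bH$ contains a fixed point $\xi$ of $g$. Its multiplier is at most $1$ by Lemma~\ref{lem:fatoufix}. If it equals $1$, apply Proposition~\ref{prop:indiff}. If it is less than $1$ and $\deg_\xi(g)<d^n$, apply Proposition~\ref{prop:basin}(ii). If it is less than $1$ and $\deg_\xi(g)=d^n$, then $g$ is a strict contraction of $\bH$. All of $\bH$ then converges to $\xi$, and so lies in $U$.

Otherwise, apply Lemma~\ref{lem:fix} to $Z=U\cap\bH$. By (S3), the resulting fixed point $\xi$ attracts an initial segment of $(\xi,\zeta_0]$. If $\xi$ is classical, it is attracting and hence Fatou, so Proposition~\ref{prop:basin}(i) applies.

If $\xi\in\bH$, then $\xi\in\partial U$, and the direction $\bv$ containing $U$ is fixed with multiplier less than $1$. A point of Type III or IV with such a direction is Fatou, so $\xi$ is of Type II. If $\bv$ is bad, apply Proposition~\ref{prop:basin}(iii). If $\bv$ is good, then $U=\bv$ by Lemma~\ref{lem:disk}, and $g$ is a strict contraction of $\bv\cap\bH$.

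The three cases are exclusive. In the first two, all orbits in $U\cap\bH$ have one limit, respectively inside and outside $U$. In the third, $U$ contains an interval of periodic points.
\end{proof}

\begin{ex}\label{ex:half}
Over the completed complex Puiseux series, let $\sigma(x)=x^{1/2}$. In each case below, the boundary points of $U$ are fixed with multiplier $3/2$, so they are Julia.
\begin{enumerate}[label=(\alph*)]
\item For $f=y^3+xy$, the open unit disk is attracting, with $\xi=\zeta(0,|x|)$.
\item For $f=y^3+y$, the open unit disk is peripheral.
\item For $f=y^2\frac{(y-x)(1-xy)}{(y-2x)(1-2xy)}$, the annulus $|x|<|y|<|x|^{-1}$ is indifferent, with $m=2$.
\end{enumerate}
\end{ex}

\begin{ex}\label{ex:adding}
Let $K=\mathbb C((x^{\mathbb Q}))$ be the field of Hahn series, and put
\[\sigma\Big(\sum a_rx^r\Big)=\sum e^{2\pi ir}a_rx^r,\qquad c=\sum_{k\ge1}x^{1-2^{-k}},\qquad f(y)=y+\frac{x^2}{y-c}.\]
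Then $q=1$ and $d=2$. Where $|y-c|>|x|$, the map $f$ moves points by less than $|x|$. So $\phi=\sigma$ at all points of diameter greater than $|x|$. The point $\zeta(c,|x|^t)$ has period $2^k$ for $1-2^{-k}<t\le1-2^{-k-1}$. Hence the orbit closure $\Omega$ of $\eta=\zeta(c,|x|)$ is the dyadic adding machine.

The complement of the closed disks bounded by the points of $\Omega$ is open and invariant, so it is Fatou. It contains the Gauss point, which is fixed with multiplier $1$. Apply Lemma~\ref{lem:core} to its preimage $\omega=\zeta(c,|x|^2)$. This shows that $\eta$ lies on the boundary of the Fatou component $U$ of the Gauss point. By Theorem~\ref{C}(b), $\partial U=\Omega$.
\end{ex}

\section{Wandering Domains}\label{sec:wand}

A wandering component is a disk exactly when it has one boundary point. By (S1), if one iterate is a disk then so are all later ones.

\subsection{Wandering Intervals on Finite Trees}

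For maps of an interval, results like the following are classical, as is the contraction principle in Step 1; see \cite{MMS} and \cite[Chapter IV]{MS}. We know of no reference for trees.

\begin{prop}\label{prop:PL}
Let $G$ be a continuous piecewise linear self-map of a compact finite tree, with slope zero allowed. Let $I$ be a closed interval whose iterates are non-degenerate and pairwise disjoint. Then the points of $I$ converge to a periodic orbit.
\end{prop}

\begin{proof}
Suppose not. Since the diameters of $I_t=G^t(I)$ tend to $0$, no point of any $I_t$ converges to a periodic orbit. Count the break points of $G$ among the vertices. Call a connected set $X$ containing some $I_t$ \emph{shrinking} if $\inf_l\diam G^l(X)=0$.

\emph{Step 1: a shrinking set has pairwise disjoint iterates.} Otherwise we may assume that $X$ meets $H(X)$, where $H=G^r$. Since $G$ is Lipschitz, $\liminf\diam H^l(X)=0$. The set $Z=\bigcup_lH^l(X)$ is connected and forward invariant.

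If $Z$ contains no fixed point of $H$, then Lemma~\ref{lem:fix} gives a fixed point $\xi\notin Z$ and a segment of $Z$ ending at $\xi$ which is contracted towards $\xi$. Some point of $X$ converges to $\xi$, so some small $H^l(X)$ lies in that segment. This is a contradiction.

If $Z$ contains a fixed point $\xi$, then $\xi\in H^l(X)$ for all large $l$. Passing to an iterate, we may assume that near $\xi$ each direction is collapsed or is mapped linearly to a fixed direction. For large $l$, the set $H^l(X)$ cannot enter a direction that maps to a fixed direction of slope greater than $1$. If it did, all far iterates would contain one fixed segment. So once $H^l(X)$ is small, its points converge to fixed points. This is again a contradiction.

\emph{Step 2: a maximal interval.} By Step 1, the diameters of the iterates of a shrinking set tend to $0$. So the union of two intersecting shrinking sets is shrinking. Let $X_t$ be the union of all shrinking sets containing $I_t$. Any two of its points lie in one such set, so its iterates are pairwise disjoint. Hence $X_t$ is shrinking, and it is closed by maximality.

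We have $G(X_t)\subseteq X_{t+1}$. The $X_t$ are pairwise disjoint, by Step 1 applied to the union of two of them. So for large $t$ they contain no vertex. Replacing $I$ by such an $X_t$, we may assume that no $I_t$ contains a vertex and that no strictly larger connected set than $I$ is shrinking.

\emph{Step 3: enlarging $I$.} For an end $s$ of $I$ and $0<\rho\le1$, let $N_t(s,\rho)$ be the union of $I_t$ with the closed ball of radius $\rho|I_t|$ about $G^t(s)$. Let $\kappa$ be the least non-zero slope of $G$ divided by the greatest. Then $G$ maps $N_t(s,\kappa\rho)$ into $N_{t+1}(s,\rho)$. It also maps the part of $N_t(s,\rho)$ in the closed edge containing $I_t$ into $N_{t+1}(s,\rho)$.

Fix $\varepsilon>0$, and call a set \emph{small} if one of its iterates has diameter less than $\varepsilon$. Let $a$ be least such that $N_a(s,1)$ is small for one of the ends $s$. Put $\rho_a=1$, and work downwards. Call $t<a$ \emph{exceptional} if $N_t(s,\rho_{t+1})$ contains a vertex. Put $\rho_t=\kappa\rho_{t+1}$ in that case, and $\rho_t=\rho_{t+1}$ otherwise. Then each $N_t(s,\rho_t)$ is small.

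For exceptional $t$, the end $c$ of the edge beyond $G^t(s)$ is within distance $|I_t|$ of $I_t$, and the arc $I_t\cup[G^t(s),c]$ is small. Suppose that two exceptional times $t\neq u$ have the same edge and the same $c$, with $I_u$ between $I_t$ and $c$. Then $|I_u|\le|I_t|$. So this arc contains $N_u(s',1)$, where $G^u(s')$ is the end of $I_u$ facing $I_t$. This contradicts the minimality of $a$.

Thus there are at most $b$ exceptional times, where $b$ is twice the number of edges, and $N_0(s,\kappa^b)$ is small. One end $s$ serves for arbitrarily small $\varepsilon$. For that end, $N_0(s,\kappa^b)$ is shrinking and strictly larger than $I$, contrary to Step 2.
\end{proof}

\subsection{Discretely Valued Fields}

Assume the hypotheses of Theorem~\ref{D}, and let $L$ be the field of definition. Our use of discreteness is modelled on Benedetto's no wandering domains theorem \cite{Ben05}.

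We may replace $L$ by the completion of the maximal unramified extension of its completion. Every finite extension is then obtained by adjoining a root of a uniformiser, say of order $N$. It contains all $N$th roots of elements of $L$, so $\sigma^{-1}$ maps it into itself. We may therefore also assume that the finite poles and critical points of $f$ lie in $L$.

Let $T$ be the convex hull of $0$, $\infty$, and these points. We now use $\infty$ as base point, so that $Y(\zeta)$ is the closed disk below $\zeta$. In residue characteristic zero, a rational function is injective on a disk without poles or critical points. So if $\zeta\notin T$, then $\phi$ maps $Y(\zeta)$ bijectively onto $Y(\phi(\zeta))$.

\begin{lem}\label{lem:bounded}
If $\zeta\in\bH$ lies in a wandering component, then its orbit $(\zeta_n)$ is bounded in $\bH$.
\end{lem}

\begin{proof}
Let $h$ be the distance from the Gauss point, and fix $j\ge1$. Outside the convex hull of finitely many classical points, $\phi^j$ has slope $q^j<1$. Near an end $a$ of that hull, the slope along the hull is $q^j\deg_a(\phi^j)$. Let $\mathcal C_j$ be the finite set of ends at which this is at least $1$. Outside any neighbourhood of $\mathcal C_j$ we have $h\circ\phi^j\le\rho h+c$, for some constants $\rho<1$ and $c$.

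Suppose that the orbit is unbounded. Choose times $n_i\to\infty$ at which $h(\zeta_{n_i})$ exceeds all earlier values. As $\phi$ is Lipschitz, $h(\zeta_{n_i-j})\to\infty$ for each $j$. So $(\zeta_{n_i-j})_i$ accumulates only on $\mathcal C_j$. Along a diagonal subsequence, $\zeta_{n_i-j}\to a_j$ for every $j\ge0$, where $\phi(a_{j+1})=a_j$ and
\[\prod_{l=1}^j\deg_{a_l}(\phi)=\deg_{a_j}(\phi^j)\ge q^{-j}.\]
Hence some critical point occurs infinitely often among the $a_l$, and they all belong to its cycle.

Let $j$ be the period, so that $a_j=a_0$, and put $e=\deg_{a_0}(\phi^j)$. Then $q^je\ge1$. If $\phi^j$ maps small disks about $a_0$ into themselves, then the orbit enters a periodic Fatou component, which is impossible. Otherwise $q^je=1$, and a small disk $D$ about $a_0$ is mapped onto a strictly larger disk, with all slopes at most $1$. Then $h\circ\phi^j<h$ on $D\cap\bH$, which contradicts the choice of the $n_i$.
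\end{proof}

\begin{lem}\label{lem:return}
On a compact subtree $T_0\subset T\cap\bH$, the first return time to $T$ takes only finitely many finite values.
\end{lem}

\begin{proof}
The Laurent expansions of $f$ on annuli centred in $L$ have coefficients in $L$. So $f(T_0)$ is a finite union of compact intervals of the form $\{\zeta(b,r):r_1\le r\le r_2\}$ with $b\in L$ and $r_1>0$. As $L$ is discretely valued, there are only finitely many sets $Y(f(\zeta))\cap L$ with $\zeta\in T_0$. It suffices to show that two points $\zeta,\zeta'$ with the same set, and with finite return times $n,n'\ge2$, have $n=n'$.

Suppose that $n<n'$. The map $\chi=\phi^{n-1}\circ\sigma$ sends $Y(f(\zeta))$ bijectively onto $Y(\phi^n(\zeta))$. Since $\phi^n(\zeta)\in T$, the latter disk contains a point $c\in L\cap T$. Let $c'\in Y(f(\zeta))$ be its preimage. We can write $\chi=\sigma^n\circ F$ with $F\in L(y)$. So $c'$ is the only solution of $F(y)=\sigma^{-n}(c)\in L$ in a disk centred in $L$. It is therefore fixed by the Galois group of $L$, and $c'\in L$.

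Hence $c'\in Y(f(\zeta'))$. Since $n<n'$, the map $\chi$ sends this disk onto $Y(\phi^n(\zeta'))$, which therefore contains $c$. So $\phi^n(\zeta')\in[c,\infty]\subseteq T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Suppose that no $U_n=\phi^n(U)$ is a disk. Count the break points of $\phi$ among the vertices of $T$, along with its ends and branch points. Replacing $U$ by an iterate, we may assume that no $U_n$ contains a vertex.

Call $\zeta\in U_n\cap\bH$ \emph{separating} if $Y(\zeta)$ meets $\J$. Any point between two boundary points of $U$ is separating. A separating point $\zeta\notin T$ has a separating image. Its orbit must reach $T$: otherwise all images of $Y(\zeta)$ would miss $T$, and the directions below $\zeta$ would be Fatou. If $\zeta\in U_n\cap T$, then $U_n\cap T$ is an open interval in an edge, with both ends in $\J$. It is mapped injectively, so $\phi(\zeta)$ lies between two Julia points and is again separating.

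Thus some $\zeta\in U\cap\bH$ has an orbit that visits $T$ infinitely often. By Lemma~\ref{lem:bounded}, the visits lie in a compact subtree $T_0\subset\bH$. By Lemma~\ref{lem:return}, the times between them are bounded. So the orbit lies in a compact finite tree $T_1\subset\bH$.

For large $n$, the component $U_n$ contains no vertex of $T_1$ or of $T_2=T_1\cup\phi(T_1)$. Then $U_n\cap T_2$ is an open interval in an edge. It meets $T_1$, so it is contained in $T_1$. Hence $\phi(U_n\cap T_1)\subseteq U_{n+1}\cap T_1$. Apply Proposition~\ref{prop:PL} to a closed interval in $U_n\cap T_1$, with $G$ equal to $\phi$ followed by retraction to $T_1$. This shows that the orbit of $\zeta$ converges to a cycle of $\phi$ in $T_1$.

The orbit never lands on this cycle, so it approaches along a cycle of directions with multiplier less than $1$. A thin annulus in one of these directions is Fatou, and it meets infinitely many $U_n$. This is a contradiction.
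\end{proof}

\subsection{A Wandering Domain That Never Becomes a Disk}

We now prove Theorem~\ref{E}. As in Benedetto's wandering disks \cite{Ben06}, we use wild ramification and choose parameters by successive approximation. An annulus will travel back and forth between the rays to two parameters $c_0$ and $c_1$, going deeper each time.

The field $K=\overline{\mathbb F}_3((x^{\mathbb Q}))$ is algebraically closed and spherically complete. Let $\nu$ be its valuation, and let $\sigma(\sum a_rx^r)=\sum a_rx^{r/2}$. Write $[a,t]$ for the point given by the disk $\nu(y-a)\ge t$, and call $t$ its \emph{depth}. A \emph{disk at} $[a,t]$ is a direction there which does not contain $\infty$. The depth of a disk is that of its boundary point. Let $\Delta$ be the open unit disk.

Choose distinct $a_1,a_2,a_3,b_0,b_1\in x\overline{\mathbb F}_3^{\times}$, and put $z_i=(y-a_i)/x^2$. Consider six disjoint \emph{pieces}, each with a rational function:
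\[
\begin{array}{lll}
P_0=\{0\le\nu(y)\le2/3\}, & y^3; & \\[2pt]
P_i=\{\nu(y-a_i)\ge2\}, & z_i^3+x^{11+i}z_i & (i=1,2);\\[2pt]
P_3=\{\nu(y-a_3)\ge2\}, & z_3^2-1; & \\[2pt]
R_j=\{10\le\nu(y-b_j)\le11\},\quad & \sigma^{-1}(c_j)+x^{25}(y-b_j)^{-2}\quad & (j=0,1).
\end{array}
\]
The indices of $b_j$, $c_j$ and $R_j$ are read modulo $2$. On each piece, let $\Phi$ be the given function followed by $\sigma$. Direct computation gives the following.
\begin{enumerate}[label=(M\arabic*)]
\item On $P_0$, the map $\Phi$ is injective, and multiplies depths and valuations by $3/2$.
\item For $i=1,2$, the image $\Phi(P_i)$ is the closed unit disk. A closed disk in $P_i$ of depth $t\ge10$ maps bijectively onto one of depth $(t+9+i)/2$.
\item Two disks at $[a_3,2]$ map bijectively onto $\Delta$.
\item $\Phi([b_j,t])=[c_j,25/2-t]$ for $10\le t\le11$. Each disk at the image point which does not contain $c_j$ is the bijective image of two disks at $[b_j,t]$ lying in $R_j$.
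\end{enumerate}
On the disks in (M2), (M3) and (M4), differences of depth are halved. Say that $\Phi^N$ is \emph{straight} on a disk $D$ if each of $D,\dots,\Phi^{N-1}(D)$ lies in $P_0$ or in one of the disks on which (M2), (M3) or (M4) says that $\Phi$ is bijective. All depths chosen below are rational.

\begin{lem}\label{lem:steer}
Let $0<\alpha<\beta\le2\alpha$ with $\alpha<1$. Let $10<\theta<11$, $j\in\{0,1\}$ and $\varepsilon>0$. Then there are a closed disk $\overline D\subset\Delta$ of depth $\alpha$, a number $\tau\in(\beta,7\alpha)$, and an iterate $\Phi^N$ with these properties.

The iterate is straight on $\overline D$, uses only $P_0$, $P_1$ and $P_2$, and maps $\overline D$ onto a disk containing $b_j$. It takes the depths $\alpha,\beta,\tau$ to $\theta-\beta',\theta-\alpha',\theta$, where $0<\alpha'<\beta'\le2\alpha'<\varepsilon$. Points of depth at most $\tau$ keep depth less than $61$ along the way.
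\end{lem}

\begin{proof}
Choose $M\ge1$ with $\tilde\alpha=(3/2)^M\alpha\in[10,15)$. Then $\tilde\beta=(3/2)^M\beta<30$. By (M2), the words of length $n$ in $P_1,P_2$ act on depths $t\ge10$ by
\[t\longmapsto10+2^{-n}(t-10+l),\]
where $l$ runs through the integers in $[0,2^n)$. For large $n$, take the word with $l=\lfloor2^n(\theta-10)\rfloor-50$. The preimage $\tilde\tau$ of $\theta$ then lies in $[60,61)$. Put
\[\tau=(2/3)^M\tilde\tau,\qquad\alpha'=2^{-n}(\tilde\tau-\tilde\beta),\qquad\beta'=2^{-n}(\tilde\tau-\tilde\alpha).\]
The required inequalities hold for large $n$, since $30<\tilde\tau-\tilde\beta<\tilde\tau-\tilde\alpha<51$.

By (M2), some classical point follows this word and lands on $b_j$. It has valuation $1$. Its successive preimages under $\sigma(y^3)$ have valuations $(2/3)^i$. For $1\le i\le M$, the closed disks of depth $(2/3)^i\tilde\alpha$ about them lie in $P_0$. Let $\overline D$ be the last of these.
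\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
\emph{Step 1: the inductive data.} We construct points $\xi_k$ of depth $t_k$, distinct disks $D_k,D_k'$ at $\xi_k$, and numbers $0<\alpha_k<\beta_k\le2\alpha_k$, such that
\[\xi_{k+2}\in D_k\qquad\text{and}\qquad t_k+\beta_k<t_{k+2}<t_k+7\alpha_k.\]
At stage $k$ the parameters are restricted by $c_k\in D_k$ and $c_{k+1}\in D_{k+1}$. We maintain two conditions on each of $D_k$ and $D_k'$.
\begin{enumerate}[label=(I\arabic*)]
\item A straight iterate maps it onto $\Delta$. The intermediate disks have depth less than $61$, and are the same for all parameters still allowed.
\item Whenever an intermediate disk lies in $R_j$, the next has depth at most $t_l$, where $l$ is the largest index less than $k$ with $l\equiv j\pmod2$.
\end{enumerate}
To begin, let $\xi_0=\xi_1=[a_3,2]$, and let $D_0=D_1$ and $D_0'=D_1'$ be the disks in (M3).

Once $D_k$ and $\beta_{k-1}$ are known, choose $0<\gamma_k\le2^{-k-3}$ so small that the points of $D_k$ of depth at most $t_k+\gamma_k$ behave as follows on their way to $\Delta$. They keep depth less than $61$, and arrive with depth less than $1$. On leaving $R_k$ they have depth less than $t_k$, and on leaving $R_{k+1}$ they have depth less than $t_{k-1}+\beta_{k-1}$. This is possible by (I1) and (I2); the last conditions are vacuous for $k=0,1$.

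Changing $c_j$ only translates the image of $R_j$. Since $t_{k-1}+\beta_{k-1}<t_{k+1}$, these orbits are the same for all parameters allowed at stage $k$. We shall keep $7\alpha_k\le\gamma_k$, which gives $2\le t_k<9/4$. Choose $\alpha_0$ and $\beta_0$ accordingly.

\emph{Step 2: the inductive step.} At stage $k$ we know $\alpha_k$, $\beta_k$, $D_k$, $D_{k+1}$ and $D_{k+1}'$, and hence $\gamma_{k+1}$. The iterate from $D_k$ to $\Delta$ takes depth $t_k+t$ to $\lambda t$, for some $\lambda>0$. Apply Lemma~\ref{lem:steer} with
\[\alpha=\lambda\alpha_k,\quad\beta=\lambda\beta_k,\quad\theta=25/2-t_{k+1},\quad j\equiv k+1,\quad\varepsilon=\gamma_{k+1}/7.\]
Put $\alpha_{k+1}=\alpha'$, $\beta_{k+1}=\beta'$ and $t_{k+2}=t_k+\tau/\lambda$.

Let $\xi_{k+2}\in D_k$ be the point of depth $t_{k+2}$ that is carried into $\overline D$ and from there to $[b_{k+1},\theta]$. By (M4), its next image is $\xi_{k+1}$. Let $D_{k+2}$ and $D_{k+2}'$ be the two disks at $\xi_{k+2}$ that are thereby carried onto $D_{k+1}'$. Since $t_{k+2}<t_k+\gamma_k$, these choices do not depend on the allowed parameters. Conditions (I1) and (I2) follow from the choice of $\gamma_k$, from Lemma~\ref{lem:steer}, and from the same conditions for $D_{k+1}'$.

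By spherical completeness, there are $c_0\in\bigcap_kD_{2k}$ and $c_1\in\bigcap_kD_{2k+1}$. For these parameters, put
\[W_k=\{t_k+\alpha_k<\nu(y-c_k)<t_k+\beta_k\}.\]
The spine of $W_k$ lies in $(\xi_k,\xi_{k+2})$. A straight iterate carries $W_k$ onto the annulus $\{\theta-\beta'<\nu(y-b_{k+1})<\theta-\alpha'\}\subset R_{k+1}$, and $\Phi$ maps this onto $W_{k+1}$. So every image of $W_0$ is an annulus contained in a piece, with spine of depth less than $61$. Also, each $\xi_k$ reaches the Gauss point through points of depth less than $61$.

\emph{Step 3: from $\Phi$ to a skew product.} For a piece $P$, let $f_P$ be its rational function. Let $h_P=x^{5/6}/y$ if $P=P_0$, and $h_P=(y-a)/x^{3/2}$ if $P$ is centred at $a\in\{a_1,a_2,a_3,b_0,b_1\}$. Then $\nu(h_P)\ge1/6$ on $P$, and $\nu(h_P)\le-1/6$ on the other pieces. Each $f_P$ is bounded on the union of the pieces. So for large $N$, the function
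\[f=\sum_P\frac{f_P}{1+h_P^N}\]
satisfies $\nu(f-f_P)>122$ on each $P$. Let $\phi=\sigma\circ f$, which has scale factor $1/2$.

Then $\phi$ agrees with $\Phi$ at all points whose $\Phi$-image has depth less than $61$. It also maps each of the annuli above into the next. Hence the orbit of $W_0$ stays in the closed unit disk, and $W_0\subseteq\F$.

The Gauss point is fixed with multiplier $3/2$, so it is Julia by Lemma~\ref{lem:fatoufix}. Hence every $\xi_k$ is Julia. The Fatou component containing $W_k$ therefore lies in $A(\xi_k,\xi_{k+2})$, and has two boundary points on $[\xi_k,\xi_{k+2}]$. For even $k$ these components are distinct, and they are iterates of the first. So the component containing $W_0$ is wandering, and none of its iterates is a disk.
\end{proof}

\end{document}
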